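\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Stable de Sitter brane worlds from general multi-field potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thick brane worlds with $dS$ expansion are obtained for a prescribed potential of any
number of scalar fields, with no symmetry and at any strength of the gravitational coupling.
The potential is confining and has a $dS$ vacuum and a second vacuum, not higher than the
first, which may be $AdS$. We prove that if the saddles of the barrier have a Hessian
eigenvalue below $-5V/6$, there is a brane with smooth horizons that confines gravity and
has no tachyonic mode. The constant $5/6$ is optimal, and the four-dimensional Planck mass
is bounded from both sides in terms of the potential. Stability is not automatic: the
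asymmetric $dS$ branes of Guerrero, Rodriguez and Torrealba are stable for all values of
their asymmetry parameter if and only if their thickness satisfies $\delta\le 2/5$.

\vspace{0.5cm} PACS numbers: 04.20.-q, 11.27.+d, 04.50.+h
\end{abstract}

\maketitle

\section{Introduction}

Four-dimensional gravity can be recovered on a wall that sits in a spacetime with a
noncompact fifth dimension \cite{RS}. When the wall is a smooth kink of a scalar field
\cite{DeWolfe,Gremm}, the geometry is determined by the scalar potential. It is then natural
to ask which potentials support a brane world, and whether that brane world is stable.

For walls with de Sitter ($dS$) expansion, most of what is known comes from examples in which
the metric is chosen first and the potential is read off from the field equations
\cite{Goetz,Sasakura,Wang}. Stability is examined afterwards, model by model
\cite{KKS,MNS,Dong}. Guerrero, Rodriguez and Torrealba \cite{GRT}, using the linearization
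introduced in \cite{GORT}, found in this way a family of asymmetric $dS$ branes whose vacuum
energy is positive on one side and negative on the other, and showed that the massless
graviton is confined. Their potential changes with the parameters of the solution and is not
twice differentiable at the ends of the kink. Scalar fluctuations were not considered.

When the potential is given in advance, a $dS$ brane with smooth horizons is the Lorentzian
continuation of a Coleman--De Luccia instanton \cite{CdL}. For one field in four dimensions,
shooting arguments give such a solution when the top of the barrier is sufficiently curved
\cite{JS,BD,HW}; symmetric walls are treated in \cite{BCG}. In the same setting, Tanaka
\cite{Tanaka} showed that the instanton of least action is monotonic and has no tachyonic
(supercritical supercurvature) mode. These are the results closest to ours. They rely on the
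ordering of the real line and do not extend to several fields. Without gravity, variational
methods cover any number of fields \cite{BL}. With gravity, multi-field instantons have been
studied in particular models \cite{JL,SYS}, but we know of no general theorem of existence
or stability. The obstacle is that the Euclidean action is unbounded below \cite{GHP}, and
its usual reduction can have infinitely many negative modes \cite{LRT,LW,Ookouchi}.

Here we prove that stable $dS$ branes exist for any number of fields, under a condition that
involves only the critical points of the potential. Section II removes the warp factor from
the action by a concave maximization. In section III we state the theorem and construct the
solution as a mountain pass of the reduced action. Section IV shows that this solution is a
stable kink which confines gravity. In section V we show that the condition on the potential
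is sharp, and determine when the branes of \cite{GRT} are stable. Section VI contains our
conclusions.

\section{Approach to eliminate the warp factor}

Let $\phi=(\phi^1,\dots,\phi^N)$ be real scalar fields with a smooth potential $V$, whose
gradient and Hessian we write as $\partial V$ and $\partial^2V$. In units $8\pi G=1$, the
five-dimensional equations are
\begin{equation}
G_{AB}=\nabla_A\phi\cdot\nabla_B\phi-g_{AB}\Big(\tfrac12\nabla_C\phi\cdot\nabla^C\phi+V\Big),
\qquad \nabla_A\nabla^A\phi=\partial V .
\end{equation}
We look for solutions with $\phi=\phi(x)$ and
\begin{equation}
ds^2=f^2(x)\,(dx^2+\gamma),\qquad \gamma=-dt^2+e^{2\beta t}dy^idy^i .
\end{equation}
A rescaling of $f$ and of the coordinates sets $\beta=1$, and we do so unless $\beta$ is
displayed. Primes denote $d/dx$, and dots denote derivatives with respect to the proper
distance, $dr=f\,dx$. With $H=f'/f=\dot f$, the equations become
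\begin{align}
\phi''+3H\phi'&=f^2\,\partial V,\label{e1}\\
6(H^2-1)&=\tfrac12|\phi'|^2-f^2V,\label{e2}\\
H'&=H^2-1-\tfrac13|\phi'|^2 .\label{e3}
\end{align}
The last one is the linear equation for $1/f$ exploited in \cite{GORT,GRT}.

We call a solution \emph{regular} if $r$ ranges over a finite interval $(0,L)$, if near $r=0$
\begin{equation}
f=rP(r^2),\qquad \phi=\Phi(r^2),\qquad P(0)=1,\label{reg}
\end{equation}
with $P$ and $\Phi$ smooth up to the origin, and if the same holds at $r=L$. In Minkowski
coordinates $X$ with $X\cdot X=r^2$, the metric is
$P^2\,dX\cdot dX+(1-P^2)(X\cdot dX)^2/r^2$. Thus the metric and the fields extend smoothly to
the horizon $r=0$, and likewise to $r=L$. For a regular solution $x$ ranges over $\R$,
$fe^{|x|}$ lies between positive constants, and
\begin{equation}
H=\mp1+O(e^{-2|x|}),\qquad \phi'=O(e^{-2|x|})\qquad (x\to\pm\infty).\label{asym}
\end{equation}
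A \emph{regular brane} is a regular solution with nonconstant $\phi$. If
$\phi\equiv\phi_*$, a regular solution is pure $dS_5$:
\begin{equation}
f=r_*\sin(r/r_*),\qquad r_*^2=6/V(\phi_*),\qquad \int f^3dx=\frac{\pi}{2}\,r_*^3 .\label{dS}
\end{equation}

For a metric $\nu^2dx^2+f^2\gamma$ the equations follow from the reduced Euclidean action
\begin{equation}
S=\int\Big[\frac{f^4|\phi'|^2}{2\nu}+\nu f^4V-\frac{6f^2f'^2}{\nu}-6\nu f^2\Big]dx .
\label{action}
\end{equation}
We take as coordinate the fraction $s\in(0,1)$ of the total volume $\ell^5$:
\begin{equation}
f^4dr=\ell^5ds,\qquad f=\ell A^{1/4}.\label{gauge}
\end{equation}
Then $H=\frac14A^{1/4}A_s$, $\phi'=A^{5/4}\phi_s$, $f^3dx=\ell^3A^{-1/2}ds$, and
\begin{equation}
S=\ell^5U(\phi)-\ell^3{\cal E}[A,\phi],\qquad U=\int_0^1V(\phi)\,ds,\qquad
{\cal E}=\int_0^1\Big(\tfrac38A_s^2+6A^{-1/2}-\tfrac12A^2|\phi_s|^2\Big)ds .\label{vol}
\end{equation}
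In this gauge, familiar from unimodular gravity \cite{Unruh}, the potential does not couple to
$A$. We can therefore maximize $S$ over $A$ once and for all potentials, in the spirit of the
treatment of the conformal factor in \cite{GHP}. A different variational principle, based on
a tunneling potential, is given in \cite{Espinosa}.

The horizons are singular points of this problem, so we introduce a regulator
$0<\eps\le1$. For $\phi\in W^{1,2}((0,1),\R^N)$ define
\begin{equation}
E_\eps(\phi)=\inf\big\{{\cal E}[A,\phi]:\ A\in W^{1,2}(0,1),\ A\ge0,\ A(0)=A(1)=\eps\big\}.
\end{equation}
Let ${\cal D}$ be the set of $\phi$ for which
$q(a)=\int(\frac38a_s^2-\frac12a^2|\phi_s|^2)ds$ is positive for every nonzero
$a\in W^{1,2}_0$. The second term of $q$ is compact, so $q$ is coercive for
$\phi\in{\cal D}$, and ${\cal D}$ is open. It contains the constants. We write $w=s(1-s)$.

\medskip
\noindent{\bf Lemma 1.} \emph{$E_\eps$ is upper semicontinuous, equals $-\infty$ outside
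${\cal D}$, and is smooth on ${\cal D}$. For $\phi\in{\cal D}$ the infimum is attained at a
unique $A$, which satisfies}
\begin{equation}
-A_{ss}=4A^{-3/2}+\tfrac43|\phi_s|^2A,\qquad A\ge\max(\eps,w^{4/5}).\label{Aeq}
\end{equation}
\emph{Moreover, with $C_0$ independent of $\eps$,}
\begin{equation}
E_\eps(\phi)\le C_0-\frac{\eps^2}{2}\int|\phi_s|^2,\qquad
dE_\eps(\eta)=-\int A^2\phi_s\cdot\eta_s,\qquad
-d^2E_\eps(\eta,\eta)\ge\int A^2|\eta_s|^2 .\label{Eprop}
\end{equation}
\emph{On constant fields $E_\eps$ takes a value $E^0_\eps\in[1,C_0]$.}

\medskip
\noindent\emph{Proof.} An infimum of continuous functions is upper semicontinuous. If
$\phi\notin{\cal D}$, there is a nonzero $a\ge0$ with $q(a)\le0$. Then
$\int a|\phi_s|^2>0$, and
${\cal E}[\eps+\kappa a,\phi]\le{\rm const}-\kappa\eps\int a|\phi_s|^2\to-\infty$ as
$\kappa\to\infty$.

If $\phi\in{\cal D}$, then ${\cal E}$ is coercive, strictly convex and weakly lower
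semicontinuous in $A$, so it has a unique minimizer. Increasing $A$ decreases $A^{-1/2}$.
Upward variations therefore give $-\frac34A_{ss}\ge|\phi_s|^2A\ge0$ as distributions. Hence
$A$ is concave and $A\ge\eps$. All small variations are now allowed, and they give the
equation in (\ref{Aeq}). Next,
\[
-(w^{4/5})_{ss}=\tfrac{4}{25}(1-2s)^2w^{-6/5}+\tfrac85w^{-1/5}\le(w^{4/5})^{-3/2}.
\]
On a maximal interval where $A<w^{4/5}$, the difference $A-w^{4/5}$ would thus be concave and
vanish at both ends, which is impossible.

The Hessian of ${\cal E}$ in $A$ is coercive. By the implicit function theorem $A$ and
$E_\eps$ depend smoothly on $\phi$. The two differential statements in (\ref{Eprop}) hold
because ${\cal E}[A,\cdot]$, with $A$ frozen, touches $E_\eps$ from above. The first
statement follows from the trial function $\eps+w$. Finally, for constant $\phi$ we have
${\cal E}\ge\frac32(\max A-\eps)^2+6(\max A)^{-1/2}\ge1$. $\square$

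\section{A regular brane world with de Sitter expansion}

Let $B=\{|\phi|<\varrho\}$ be a ball in field space. We make three assumptions.
\begin{description}
\item[V1.] $\phi\cdot\partial V>0$ on the boundary of $B$.
\item[V2.] $V$ has a nondegenerate local minimum $\phi_+\in B$ with $V_+=V(\phi_+)>0$, and
there is another point $\phi_-\in B$ with $V(\phi_-)\le V_+$.
\end{description}
Let $V_b$ be the height of the barrier, that is, the infimum of $\max V$ over paths in $B$
from $\phi_+$ to $\phi_-$.
\begin{description}
\item[V3.] At each critical point in $B$ with $V_+\le V\le V_b$, the Hessian $\partial^2V$ is
positive definite, or has at least two negative eigenvalues, or has an eigenvalue smaller
than $-\frac56V$.
\end{description}
For a Morse potential, V3 restricts only the saddles with one negative direction. In
particular, if $\tilde V$ is a Morse function satisfying V1 and V2, then
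$V=\tilde V(\phi/v)$ satisfies all three assumptions for $v$ below an explicit threshold.

\medskip
\noindent{\bf Theorem.} \emph{For any $N\ge1$ and any smooth potential satisfying V1--V3
there is a regular $dS$ brane, with values in $B$, such that:}
\begin{description}
\item[(i)] \emph{$\phi'(x)\neq0$ for every $x$.}
\item[(ii)] \emph{Every normalizable scalar, vector or tensor mode has $m^2\ge0$.}
\item[(iii)] \emph{The massless graviton is normalizable, the rest of the graviton spectrum
lies above $2\beta^2$, and the Planck mass $M_4^2=\int f^3dx$ satisfies}
\begin{equation}
\frac\pi2\Big(\frac{6}{V_b}\Big)^{3/2}\le\frac{M_4^2}{\beta^2}\le
\frac\pi2\Big(\frac{6}{V_+}\Big)^{3/2}.\label{planck}
\end{equation}
\end{description}

In this section we use V1 and V2 to construct a regular solution that obeys (\ref{planck}).
The proof is completed in section IV. We need the mountain pass theorem with its standard
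Morse index estimate \cite{LS,Ghoussoub}, in the following form.

\begin{quote}
Let $F$ be a $C^2$ function on a Hilbert space, and let $c$ be the infimum of $\max F$ over
paths joining $u_0$ to $u_1$. Suppose that $c>\max(F(u_0),F(u_1))$, that every sequence with
$F\to c$ and $dF\to0$ has a convergent subsequence (the Palais--Smale condition), and that
$d^2F$ is Fredholm at the critical points of level $c$. Then there is a critical point of
level $c$ whose Morse index is at most one, and whose index plus nullity is at least one.
\end{quote}

We may assume that $\phi\cdot\partial V>0$ for all $|\phi|\ge\varrho$ and that $V\to\infty$
at infinity. To arrange this, interpolate with a monotone radial cutoff between $V$ and
$|\phi|^2$ plus a large constant, in a thin shell outside $B$. The solution will stay in $B$,
where $V$ is unchanged.

Write $\ell=e^\lambda$. Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on
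$(-\infty,0]$ and to $1$ on $[1,\infty)$, and let
$p(\lambda)=e^{6\lambda}\vartheta(\lambda-\lambda_0)$. Then $dp/d\lambda\ge5p\ge0$. The
number $\lambda_0$ will be chosen so large that $p$ plays no role in the end. On
$\R\times W^{1,2}$ consider
\begin{equation}
S_\eps(\lambda,\phi)=\ell^5U(\phi)-\ell^3E_\eps(\phi)+p(\lambda).
\end{equation}
By Lemma 1, $S_\eps$ is smooth on $\R\times{\cal D}$ and tends to $+\infty$ at the boundary
of this set. Composing it with a smooth nondecreasing function that is the identity below $1$
and constant above $2$ gives a smooth function on the whole Hilbert space. Negative levels
are unaffected.

\medskip
\noindent\emph{The mountain pass.} On a constant field with $V=v>0$, the function
$\ell^5v-\ell^3E^0_\eps$ decreases until $\ell^2=3E^0_\eps/5v$, where it takes its minimum
\[
-b_\eps v^{-3/2},\qquad b_\eps=\tfrac25\big(\tfrac35\big)^{3/2}(E_\eps^0)^{5/2}.
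\]
Let $\lambda(v)$ denote this point and $\lambda_+=\lambda(V_+)$. Take $\lambda_0$ larger than
$\lambda_+$ for all $\eps$. By V2 and (\ref{Eprop}), $u_0=(\lambda_+,\phi_+)$ is a
nondegenerate local minimum of $S_\eps$, and $u_1=(\lambda_+,\phi_-)$ is not higher. The level
$c_\eps$ between them is therefore larger than $S_\eps(u_0)$.

Given a path in $B$ from $\phi_+$ to $\phi_-$ with $\max V=v$, lower $\lambda$ to
$\lambda(v)$, follow the path through constant fields, and raise $\lambda$ back to
$\lambda_+$. Along this route $S_\eps\le-b_\eps v^{-3/2}$. Thus
\begin{equation}
-b_\eps V_+^{-3/2}<c_\eps\le-b_\eps V_b^{-3/2}<0 .\label{level}
\end{equation}

Let $(\lambda_j,\phi_j)$ be a Palais--Smale sequence at this level. We have
\begin{equation}
S_\eps\ge\ell^5U-C_0\ell^3+\tfrac12\eps^2\ell^3\int|\phi_s|^2+p(\lambda),\label{lower}
\end{equation}
and $U\ge\min V$. So $\lambda_j$ is bounded above because of $p$, and below because
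$c_\eps<0$. Then $U(\phi_j)$, $E_\eps(\phi_j)$ and $\int|\phi_{j,s}|^2$ are bounded, and
$\phi_j$ is bounded in $W^{1,2}$. Along a subsequence, $\lambda_j$ converges and
$\phi_j\to\phi$ weakly and uniformly. The differential in $\phi$ is
\begin{equation}
\eta\mapsto\ell^3\int\big(A^2\phi_s\cdot\eta_s+\ell^2\,\partial V\cdot\eta\big)ds .\label{dphi}
\end{equation}
Taking $\eta=\phi_j$ bounds $\int A_j^2|\phi_{j,s}|^2$, and then (\ref{vol}) bounds
$\int A_{j,s}^2$. Hence a subsequence of $A_j$ converges uniformly. Taking
$\eta=\phi_j-\phi$ now gives $\int A_j^2|(\phi_j-\phi)_s|^2\to0$. Since $A_j\ge\eps$, the
convergence is strong.

By (\ref{Eprop}) the Hessian of $S_\eps$ is the sum of a coercive form and a compact form, so
it is Fredholm. We obtain a critical point $(\lambda_\eps,\phi_\eps)$ of level $c_\eps$, with
index at most one and index plus nullity at least one.

\medskip
\noindent\emph{Removal of the regulators.} Omitting the label $\eps$, the critical point
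satisfies (\ref{Aeq}) and
\begin{equation}
(A^2\phi_s)_s=\ell^2\,\partial V,\qquad \phi_s(0)=\phi_s(1)=0,\qquad
5\ell^5U-3\ell^3E_\eps+dp/d\lambda=0 .\label{crit}
\end{equation}
Wherever $|\phi|\ge\varrho$ we have $(A^2(|\phi|^2)_s)_s>0$. This excludes a maximum of
$|\phi|$ there, also at the endpoints, so $\phi$ takes values in $B$.

Let $C$ denote constants independent of $\eps$ and $\lambda_0$, and $C'$ constants
independent of $\eps$. From (\ref{level}) and (\ref{lower}), $1/C\le\ell\le C'$. Combining
$S_\eps=c_\eps$ with the last equation in (\ref{crit}) gives
\begin{equation}
2\ell^3E_\eps=-5c_\eps-(dp/d\lambda-5p)\le C .\label{b1}
\end{equation}
Also $\int A^2|\phi_s|^2=-\ell^2\int\phi\cdot\partial V\le C\ell^2$. With $E_\eps\le C_0$
this gives $\int A_s^2\le C(1+\ell^2)$, and so
\begin{equation}
\max A\le C(1+\ell).\label{b2}
\end{equation}
Integrating (\ref{crit}) from either endpoint gives $A^2|\phi_s|\le C'w$. We combine this
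with (\ref{Aeq}), and with $|A_s(1/2)|\le2\max A$, which follows from concavity. We obtain
successively
\begin{equation}
|\phi_s|\le C'w^{-3/5},\quad |A_{ss}|\le C'w^{-6/5},\quad |A_s|\le C'w^{-1/5},\quad
w^{4/5}\le A\le\eps+C'w^{4/5}.\label{b3}
\end{equation}

Hence, along a sequence $\eps\to0$, $\ell$ converges, and $A$ and $\phi$ converge uniformly
on $[0,1]$ and smoothly on compact subsets of $(0,1)$. The limits solve the same differential
equations and obey (\ref{b3}) with $\eps=0$. The integrand of ${\cal E}$ is bounded by
$C'w^{-2/5}$, so $E_\eps\to E={\cal E}[A,\phi]$.

In the limit, $AA_s=O(w^{3/5})$ vanishes at the endpoints. Multiplying (\ref{Aeq}) by $A$
and integrating, we find
\begin{equation}
\int\Big(\tfrac38A_s^2-\tfrac12A^2|\phi_s|^2\Big)=\tfrac32\int A^{-1/2},\qquad
E=\tfrac{15}{2}\int A^{-1/2}.\label{virial}
\end{equation}
Together with (\ref{b1}) and (\ref{b2}), this gives $\ell^3(1+\ell)^{-1/2}\le C$. The limiting
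$\ell$ is therefore bounded \emph{independently of $\lambda_0$}. We fix $\lambda_0$ above the
logarithm of this bound. Then $p$ vanishes near $\lambda_\eps$ for small $\eps$ in the
sequence, and $5\ell^2U=3E$.

Under (\ref{gauge}), the equations for $\phi$ and $A$ become (\ref{e1}) and (\ref{e3}). They
conserve
\[
I=\tfrac12A^2|\phi_s|^2-\tfrac38A_s^2+6A^{-1/2}-\ell^2V .
\]
By (\ref{virial}), $I=\int_0^1I\,ds=\frac35E-\ell^2U=0$. The equation $A^{1/2}I=0$ is exactly
(\ref{e2}). Thus all the Einstein equations hold, with no additional cosmological constant.

\medskip
\noindent\emph{The horizons.} By (\ref{b3}), $L=\ell\int ds/A$ is finite, and $f$ and
$\phi'=O(w^{2/5})$ vanish at both ends. Then (\ref{e2}) gives $\dot f\to1$ as $r\to0$. So
$f=rP(z)$ and $\phi=\Phi(z)$, where $z=r^2$, the functions $P,\Phi$ are continuous, and
$P(0)=1$. The field equations give $(f^4\dot\phi)^{\displaystyle\cdot}=f^4\partial V$ and
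$\ddot f=-f(\frac14|\dot\phi|^2+\frac16V)$. Integrated from $r=0$, they read
\begin{equation}
2\Phi_z(z)=\frac{1}{P(z)^{4}}\int_0^1u^4\big[P^4\,\partial V(\Phi)\big](u^2z)\,du,\qquad
2P_z(z)=-\int_0^1u^2\Big[P\Big(z|\Phi_z|^2+\frac{V(\Phi)}{6}\Big)\Big](u^2z)\,du .
\end{equation}
If $P,\Phi$ are $C^k$, the first equation makes $\Phi$ of class $C^{k+1}$, and the second
then does the same for $P$. This proves (\ref{reg}). The other horizon is treated in the
same way.

Finally,
\[
c_\eps\to\ell^5U-\ell^3E=-\tfrac25\ell^3E=-3\int f^3dx .
\]
The same limit can be taken for the critical points $u_0$, and it produces (\ref{dS}) with
$\phi_*=\phi_+$. Hence $b_\eps\to\frac{3\pi}{2}6^{3/2}$, and (\ref{level}) becomes
(\ref{planck}).

\section{Stability and confinement of gravity}

We now transfer the bound on the Morse index to the limit, and from there to the Lorentzian
fluctuations. Let $L^2_f$ be the $L^2$ space with measure $f^3dx$, and $W_f$ the space of
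functions that belong to $L^2_f$ together with their derivative. Compactly supported smooth
functions are dense in both, which justifies the integrations by parts below.

Consider $e=(n,\Psi,\chi)$ in ${\cal H}=L^2_f\times W_f\times W_f^N$, and the family
$\nu=fe^{\kappa n}$, $f\to fe^{\kappa\Psi}$, $\phi\to\phi+\kappa\chi$. Let
$K=\frac12|\phi'|^2-6H^2$, so that $f^2V=K+6$ and $3(H'+3H^2)=-2K-3$. The second derivative
of (\ref{action}) at $\kappa=0$ is
\begin{align}
Q(e)=\int f^3\Big[&|\chi'|^2-12\Psi'^2+2(4\Psi-n)(\phi'\cdot\chi'-12H\Psi')+2K(16\Psi^2+n^2)
\nonumber\\
&+24\Psi(3\Psi+n)+2f^2(4\Psi+n)\,\partial V\cdot\chi+f^2\,\partial^2V(\chi,\chi)\Big]dx .
\label{Q}
\end{align}
It is a bounded form on ${\cal H}$, and we also write $Q$ for its bilinear form. By
reparametrization invariance, its kernel contains the pure gauge vectors
\[
e_\xi=(\xi'+H\xi,\ H\xi,\ \phi'\xi),\qquad \xi\in W_f .
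\]
We use two spaces of metric fluctuations,
\[
{\cal T}=\{\check\tau=(-4\tau,\tau,0):\tau\in W_f\},\qquad
{\cal R}=\{\hat\theta=(0,\theta,0):\theta\in W_f\}.
\]
Integrating by parts with (\ref{e1})--(\ref{e3}), we obtain
\begin{align}
Q(\check\tau)&=-12\int f^3(\tau'^2+10\tau^2)\,dx,\label{QT}\\
Q(e,\hat\theta)&=\int f^3\big[-4J\theta'+12(n+2\Psi)\theta\big]dx,\qquad
J=3(\Psi'-Hn)+\phi'\cdot\chi .\label{QR}
\end{align}
By (\ref{QT}), $\bar Q(e)=\max_\tau Q(e+\check\tau)$ is a bounded quadratic form. It is
invariant under addition of $\check\tau$ and $e_\xi$, and it equals $Q$ on the $Q$-orthogonal
complement ${\cal T}^\perp$ of ${\cal T}$.

Let $\omega(e)=\int f^5(n+4\Psi)dx$ be the variation of the volume. Every $e\in{\cal H}$ can
be written as
\begin{equation}
e=(\sigma,\sigma,\eta)+\check\tau+e_\xi,\qquad
\sigma=\frac{\omega(e)}{5\int f^5dx},\qquad\eta\in W_f^N .\label{dec}
\end{equation}
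Indeed, it suffices to solve $\xi'+5H\xi=n+4\Psi-5\sigma$. By the choice of $\sigma$, the
solution $\xi=f^{-5}\int f^5(n+4\Psi-5\sigma)$ can be integrated from whichever infinity is
on the same side as $x$. The kernel that gives $f^{3/2}\xi$ in terms of
$f^{3/2}(n+4\Psi-5\sigma)$ is then $O(e^{-7|x-\tilde x|/2})$. Young's inequality gives
$\xi\in L^2_f$, and hence $\xi\in W_f$.

\medskip
\noindent{\bf Lemma 2.} \emph{$\bar Q$ is not negative definite on any two-dimensional
subspace of ${\cal H}$.}

\medskip
\noindent\emph{Proof.} Vary $\ell\to\ell e^{\kappa\sigma}$, $A\to Ae^{4\kappa\tau}$ and
$\phi\to\phi+\kappa\eta$ in (\ref{vol}), at the critical point of $S_\eps$. Using
(\ref{Aeq}) and (\ref{crit}) with $p=0$, the second derivative is
\begin{equation}
Q_\eps=6\ell^3E_\eps\sigma^2+\ell^3\int\Big[A^2|\eta_s|^2+\ell^2\partial^2V(\eta,\eta)
+(16\tau-4\sigma)A^2\phi_s\cdot\eta_s-12A^2\tau_s^2-120A^{-1/2}\tau^2\Big]ds .\label{Qeps}
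\end{equation}
The Hessian of $S_\eps$ in the direction $(\sigma,\eta)$ is the maximum of $Q_\eps$ over
$\tau\in W^{1,2}_0$. For the limiting solution and compactly supported $\eta,\tau$, the same
expression equals $Q((\sigma,\sigma,\eta)+\check\tau)$. This is because both are the second
derivative of (\ref{action}) along one family, written in two coordinates. By continuity the
equality extends to $\tau\in W_f$, whose norm is equivalent to the one defined by the last two
terms of (\ref{Qeps}).

Fix $\sigma$ and a compactly supported smooth $\eta$. Comparison with $\tau=0$ shows that the
maximizers $\tau_\eps$ have $\int(A^2\tau_s^2+A^{-1/2}\tau^2)$ bounded. A subsequence
converges weakly on compact intervals, and its limit lies in $W_f$. By lower semicontinuity
of this integral,
\begin{equation}
\limsup_{\eps\to0}\,d^2S_\eps(\sigma,\eta)\le\bar Q(\sigma,\sigma,\eta).\label{limsup}
\end{equation}
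These Hessians are also bounded below, again by comparison with $\tau=0$.

Suppose that $\bar Q$ is negative definite on a plane. By (\ref{dec}) and density, we may
assume that the plane consists of vectors $(\sigma,\sigma,\eta)$ with $\eta$ smooth and
compactly supported. Along a subsequence, the restrictions of $d^2S_\eps$ to it converge, and
by (\ref{limsup}) the limit is negative definite. Then the Morse index is at least two for
small $\eps$, a contradiction. $\square$

\medskip
\noindent\emph{The solution is a brane.} Suppose that $\phi\equiv\phi_*$. Then $\phi_*$ is a
critical point of $V$ in $B$, the geometry is (\ref{dS}), and (\ref{planck}) gives
$V_+\le V(\phi_*)\le V_b$. In this case
\[
\bar Q(0,0,\eta)=\int f^3\big[|\eta'|^2+f^2\partial^2V(\eta,\eta)\big]dx .
\]
We go through the alternatives in V3.

If $\partial^2V$ has two negative eigenvalues, constant vectors $\eta$ contradict Lemma 2.

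Suppose it has an eigenvector $a$ with eigenvalue below $-\frac56V=-5/r_*^2$. The function
$\cos(r/r_*)$ is an eigenfunction of minus the Laplacian on the five-sphere of radius $r_*$,
with eigenvalue $5/r_*^2$. So $\eta=a$ and $\eta=a\cos(r/r_*)$ span a negative plane, and we
again contradict Lemma 2.

If $\partial^2V$ is positive definite, take $\eta=\phi_\eps-\phi_*$ in (\ref{dphi}). Since
$\phi_\eps\to\phi_*$ uniformly, this forces $\phi_\eps\equiv\phi_*$ for small $\eps$. Then
(\ref{Qeps}) shows that $d^2S_\eps$ is positive definite, although its index plus nullity is
at least one.

Therefore $\phi$ is not constant. By uniqueness for (\ref{e1}), it is not constant on any
interval.

\medskip
The next lemma connects the index with the fluctuations of the brane.

\medskip
\noindent{\bf Lemma 3.} \emph{If $e_0\notin{\cal R}$, then $Q$ is not negative definite on
any subspace of codimension one in ${\cal W}={\cal R}\oplus\R e_0$.}

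\medskip
\noindent\emph{Proof.} We show that ${\cal W}\cap{\cal T}^\perp$ has dimension three. Write
$Q(e_0,\check\tau)=12\int f^3(a\tau'+b\tau)dx$ with $a,b\in L^2_f$. By (\ref{QR}),
\[
Q(\hat\theta,\check\tau)=-12\int f^3(\tau'\theta'+4H\tau\theta'+2\tau\theta)\,dx .
\]
Hence $e_0+\hat\theta\in{\cal T}^\perp$ if and only if $\theta\in W_f$ solves
\begin{equation}
\theta'=\Pi+a,\qquad \Pi'=H\Pi+2\theta+4Ha-b .\label{sys}
\end{equation}
By (\ref{asym}), the coefficients converge exponentially at both ends. The characteristic
exponents are $1,-2$ at $+\infty$ and $-1,2$ at $-\infty$. The propagator from $\tilde x$ to
a point $x$ further out on the same half-line is therefore $O(e^{|x|-|\tilde x|})$. After
including the weight $f^{3/2}$, it is $O(e^{-(|x|-|\tilde x|)/2})$.

By Young's inequality, \emph{every} solution of (\ref{sys}) has $\theta,\Pi\in L^2_f$. The
same holds for $a=b=0$. Thus ${\cal R}\cap{\cal T}^\perp$ has dimension two, and
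${\cal W}\cap{\cal T}^\perp$ has dimension three. A subspace of codimension one in
${\cal W}$ meets the latter in at least a plane. There $Q=\bar Q$, and Lemma 2 applies.
$\square$

\medskip
To produce negative subspaces we use the auxiliary form
\begin{equation}
Z(e)=\int f^3\Big[|\chi|^2-6\Psi(n+\Psi)+\tfrac13J^2\Big]dx .
\end{equation}
By (\ref{e3}), $J(e_\xi)=-3\xi$. One integration by parts then gives
\[
Z(e,e_\xi)=\int f^3\xi\,\big[\phi'\cdot\chi+3\Psi'-3Hn-J\big]dx=0,
\]
so $Z$ is gauge invariant. If $\omega(e)=0$, then (\ref{dec}) reduces $Z$ to
$\int f^3(|\eta|^2+18\tau^2+\frac13J^2)dx$. Hence
\begin{equation}
Z(e)>0\quad\mbox{if $\omega(e)=0$ and $e$ is not pure gauge.}\label{Zpos}
\end{equation}
A pure gauge vector with $n=0$ has $\xi={\rm const}/f$, and so $\chi={\rm const}\;\dot\phi$.
It follows that ${\cal R}$ contains no nonzero pure gauge vector. With (\ref{QR}) and
(\ref{Zpos}) we get
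\begin{equation}
Q(\hat\theta)=-4Z(\hat\theta)=-12\int f^3(\theta'^2-2\theta^2)\,dx<0
\qquad\mbox{if }\ \omega(\hat\theta)=0,\ \theta\ne0 .\label{Rneg}
\end{equation}

\medskip
\noindent\emph{Proof of (i).} Differentiating (\ref{e1}), we find that $\psi=\dot\phi$
satisfies
\begin{equation}
\psi''+3H\psi'=f^2\,\partial^2V\,\psi+4\Big(1+\tfrac13|\phi'|^2\Big)\psi .\label{psi}
\end{equation}
Suppose that $\phi'(x_0)=0$. Let $\chi_0=\psi$ for $x<x_0$ and $\chi_0=0$ for $x\ge x_0$. Then
$e_0=(0,0,\chi_0)$ belongs to ${\cal H}$ and not to ${\cal R}$. Since $\chi_0$ is parallel to
$\phi'$, equation (\ref{psi}) gives $Q(e_0)=-4Z(e_0)$. Equation (\ref{QR}) gives
$Q(e_0,\hat\theta)=-4Z(e_0,\hat\theta)$. So $Q=-4Z$ on ${\cal W}={\cal R}\oplus\R e_0$.

This space contains no nonzero pure gauge vector, because $\dot\phi$ does not vanish
identically on $x>x_0$. By (\ref{Zpos}), $Q$ is negative definite on
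${\cal W}\cap\ker\omega$, which contradicts Lemma 3.

\medskip
\noindent\emph{Scalar modes.} In the longitudinal gauge, the perturbed solution is
\[
ds^2=f^2\big[(1+2nY)dx^2+(1+2\Psi Y)\gamma\big],\qquad \phi+\chi Y,
\]
where $Y$ is a four-dimensional field with $\Box_\gamma Y=m^2Y$. The linearized equations are
those of \cite{KKS}, with products of fields replaced by scalar products:
\begin{gather}
n+2\Psi=0,\qquad J=0,\label{s1}\\
12H\Psi'+12\Psi+2Kn-\phi'\cdot\chi'+f^2\,\partial V\cdot\chi=-3m^2\Psi,\label{s2}\\
-\chi''-3H\chi'-(4\Psi'-n')\phi'+2nf^2\,\partial V+f^2\,\partial^2V\,\chi=m^2\chi .\label{s3}
\end{gather}
A mode is normalizable if $\int f^3(|\chi|^2+6\Psi^2)dx<\infty$. In that case $J=0$ gives
$\Psi'\in L^2_f$. Multiplying (\ref{s3}) by $f^3\chi$ and a cutoff then gives
$\chi'\in L^2_f$. So the mode belongs to the subspace ${\cal C}\subset{\cal H}$ defined by
(\ref{s1}).

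By (\ref{QR}), ${\cal C}$ is $Q$-orthogonal to ${\cal R}$. The left sides of (\ref{s2}) and
(\ref{s3}) are one half of the variational derivatives of (\ref{Q}) with respect to $n$ and
$\chi$, in the measure $f^3dx$. Therefore
\begin{equation}
Q(e,\bar e)=m^2\int f^3\big(|\chi|^2+6|\Psi|^2\big)dx ,\label{mass}
\end{equation}
where the bar denotes complex conjugation. In particular $m^2$ is real.

Suppose that some $e_0\in{\cal C}$ has $Q(e_0)<0$. Then $e_0\notin{\cal R}$, because
${\cal C}\cap{\cal R}=\{0\}$. By orthogonality and (\ref{Rneg}), $Q$ is negative definite on
$({\cal R}\cap\ker\omega)\oplus\R e_0$, which contradicts Lemma 3. We conclude that
\begin{equation}
Q\ge0\quad\mbox{on all of }{\cal C}.
\end{equation}
By (\ref{mass}), there is no scalar tachyon.

\medskip
\noindent\emph{Vector and tensor modes.} The scalar fields do not enter these sectors at
linear order. The gauge invariant profile $b(x)$ of a transverse vector perturbation obeys
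$(f^3b)'=0$, so it is not in $L^2_f$ unless it vanishes. A transverse traceless perturbation
of $\gamma$ has a profile that obeys \cite{KKS}
\begin{equation}
-\theta''-3H\theta'=m^2\theta .
\end{equation}
This operator is nonnegative on $L^2_f$. Its zero mode $\theta=1$, or $f^{3/2}$ in
Schr\"odinger form, is normalizable. The Schr\"odinger potential $\frac32H'+\frac94H^2$ tends
to $9/4$ at both ends, so the continuum starts at $9\beta^2/4$, as in \cite{Wang,GRT}.

An eigenfunction with $0<m^2\le2$ would span, together with the constants, a plane on which
$\int f^3(\theta'^2-2\theta^2)\le0$. This plane meets $\ker\omega$, contradicting
(\ref{Rneg}). The massive gravitons thus respect the Higuchi bound \cite{Higuchi}; a general
gap for $dS$ branes was first derived in \cite{FK}. This proves (ii) and (iii), and completes
the proof of the theorem. $\square$

\medskip
Let us apply the theorem to one field with two minima separated by a single maximum. By (i)
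the field is monotonic, say increasing. Since $f^4\dot\phi$ is positive and vanishes at both
horizons, $\partial V$ changes from positive to negative along the wall. The kink therefore
crosses the barrier exactly once.

If $f$ is even about some $x_0$, then by (\ref{e2}) and (\ref{e3}) so are $\phi'^2$ and
$V(\phi(x))$. This makes $V$ symmetric about $\phi(x_0)$ on the range of the kink. An analytic
potential without reflection symmetry thus gives an asymmetric brane. For instance, take
\begin{equation}
V=V_0-\tfrac12\mu^2\phi^2+\tfrac13g_3\phi^3+\tfrac14g_4\phi^4,\qquad g_3\ne0,\quad g_4>0,
\end{equation}
with one $dS$ minimum and one $AdS$ minimum. It supports a stable asymmetric $dS$ brane
whenever $\mu^2>\frac56V_0$.

\section{Threshold of existence and unstable asymmetric branes}

We first show that the constant in V3 cannot be lowered. For any regular solution, multiply
(\ref{psi}) by $f^3\psi$ and integrate. From (\ref{e2}) and (\ref{e3}),
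\[
\int f^3|\psi'-H\psi|^2=\int f^3\big[|\psi'|^2+(H'+4H^2)|\psi|^2\big],\qquad
H'+4H^2=4+\tfrac1{12}|\phi'|^2-\tfrac56f^2V .
\]
The result is
\begin{equation}
\int f^3\Big[|\psi'-H\psi|^2+f^2\Big(\partial^2V(\psi,\psi)+\tfrac56V|\psi|^2
+\tfrac54|\psi|^4\Big)\Big]dx=0 .
\end{equation}
So there is no regular brane if the matrix $\partial^2V+\frac56V$ is nonnegative everywhere.
This is the five-dimensional, multi-field form of the necessary condition of \cite{BD}.

Now let $V=\Lambda+\mu\cos k\phi$ with $\Lambda>\mu>0$, and take $\phi_\pm=\pm\pi/k$ and
$\varrho=3\pi/2k$. Then V1 and V2 hold, and V3 reads $\mu k^2>\frac56(\Lambda+\mu)$. If this
inequality fails, $\partial^2V+\frac56V$ is nonnegative at $\cos k\phi=\pm1$. Being affine in
$\cos k\phi$, it is then nonnegative everywhere. \emph{For this family, a regular $dS$ brane
exists if and only if V3 holds.}

\medskip
Let us turn to the asymmetric branes of \cite{GRT}. With $\beta=1$ and $k=1/\delta>2$, they
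are given by
\begin{equation}
\frac1f=\cosh^{\delta}(kx)\Big[1+\alpha\int_0^x h\Big],\qquad h=\cosh^{-2\delta}(kx),\qquad
\phi'^2=\frac{3(k-1)}{\cosh^{2}kx},
\end{equation}
where $0\le\alpha<\alpha_c=(\int_0^\infty h)^{-1}$. As $x\to\infty$, the distance of $\phi$
from its limit is of exact order $e^{-kx}$, while (\ref{e1}) shows that $\partial V$ is of
exact order $e^{(2-k)x}$. So $V$ is not twice differentiable at the end of the kink, and the
theorem does not apply. For $\alpha=0$ the wall is known to be stable \cite{MNS}. For general
$\alpha$ we have the following result.

\medskip
\noindent{\bf Proposition.} \emph{If $\delta\le2/5$, these branes have no scalar tachyon for
any $\alpha$. If $2/5<\delta<1/2$, they are unstable for $\alpha$ close to $\alpha_c$, and
the number of tachyons tends to infinity as $\alpha\to\alpha_c$.}

\medskip
\noindent\emph{Proof.} For one monotonic field, the substitution $\Psi=\phi'f^{-3/2}F$ reduces
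(\ref{s1})--(\ref{s3}) to the Schr\"odinger problem $-F''+V_eF=m^2F$, where \cite{KKS}
\begin{equation}
V_e=-\frac52H'+\frac94H^2+H\frac{\phi''}{\phi'}-\frac{\phi'''}{\phi'}
+2\Big(\frac{\phi''}{\phi'}\Big)^2-6 .
\end{equation}
Let $T=\tanh kx$ and $u=-H$. Using (\ref{e3}),
\begin{equation}
V_e=-\tfrac14u^2+kTu+k^2-\tfrac72+\tfrac52(k-1)(1-T^2),\qquad
u=T+\frac{\alpha h}{1+\alpha\int_0^xh}.\label{Ve}
\end{equation}
As $\alpha\to\alpha_c$, the difference $u-T$ increases to $h/\int_{-\infty}^xh$, locally
uniformly. Since $h'=-2Th$, this limit is at most $2$, and it tends to $2$ as $x\to-\infty$.
In particular, $T\le u\le T+2$.

The expression (\ref{Ve}) is concave in $u$, so it is bounded below by the smaller of its
values at the two ends of this interval. At $u=T$ it is at least $k^2-\frac72>0$. At $u=T+2$
it is a quadratic in $T$ with leading coefficient $\frac94-\frac32k<0$. Its values at $T=1$
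and $T=-1$ are
\[
k^2+3k-\tfrac{23}{4}>0\qquad\mbox{and}\qquad\big(k-\tfrac12\big)^2-4 .
\]
Hence $V_e\ge0$ for all $\alpha$ if $k\ge5/2$.

If $k<5/2$, the limit of $V_e$ as $\alpha\to\alpha_c$ approaches the negative constant
$(k-\frac12)^2-4$ as $x\to-\infty$. For $\alpha$ close enough to $\alpha_c$, $V_e$ is then
below half this constant on an interval as long as we please. This gives any prescribed number
of test functions with disjoint supports and negative energy.

For fixed $\alpha<\alpha_c$, on the other hand, $V_e\to(k+\frac12)^2-4>0$ at both ends. The
negative spectrum therefore consists of eigenvalues. The corresponding modes are normalizable,
since $f^{3/2}\Psi=\phi'F$ and
$f^{3/2}\chi=-3[F'+(\frac12H+\phi''/\phi')F]$ are square integrable. $\square$

\section{Conclusions}

We have shown that a confining potential with a $dS$ vacuum, a second vacuum that is not
higher, and sufficiently curved saddles supports a thick $dS$ brane. The brane has smooth
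horizons, confines the massless graviton and has no tachyon. The number of fields is
arbitrary, and neither thin walls nor weak gravity are assumed. In Euclidean signature, the
solution is a multi-field Coleman--De Luccia instanton on the five-sphere. By (\ref{planck}),
its action lies between those of the false vacuum and of the Hawking--Moss solution \cite{HM}
at the height of the barrier.

The construction rests on the volume gauge, in which the action can be maximized over the warp
factor. What remains has a mountain pass of Morse index at most one, and a tachyon would raise
this index to two. The family of \cite{GRT} shows that confinement of the graviton alone does
not imply stability: for $2/5<\delta<1/2$, sufficiently asymmetric members have tachyons.

Stability has been understood here in the linear sense, as the absence of modes with $m^2<0$.
As for any Coleman--De Luccia solution, the fields reach the horizons before they reach the
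vacua, and we have not studied the regions behind the horizons. When the potential has more
than two vacua, the theorem does not specify which of them the wall separates.

\end{document}
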